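# One chain rule suffices: a short proof of the Mukherjee–Kashyap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Kashyap proved that, for a Type 𝒮 source on a uniform hypergraph, generating a secret key of maximal rate needs as much public communication as omniscience. They also proved that the Wyner and interactive common informations of such a source equal its entropy. We derive all the lower bounds in their theorem from one double count. List the messages, then the key, then the source itself, and count how many terminals know each item. The complete proof, including achievability, uses only basic properties of entropy, Fano's inequality and a union bound.

## 1. The theorem

We use the definitions of [1]. Logarithms are binary, and asymptotic notation refers to the blocklength $n\to\infty$.

**The source.** Let $M=\{1,\dots,m\}$ be the set of terminals. Let $\mathcal E$ be a collection of $t$-element subsets of $M$, called edges, where $2\le t\le m$. Each edge carries an independent uniform bit, and $X_i$ consists of the bits on the edges containing $i$.

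At blocklength $n$, edge $e$ carries a uniform string $\xi_e\in\{0,1\}^n$, and terminal $i$ observes $Y_i=X_i^n=(\xi_e:e\ni i)$. Write $Y_B=(Y_i:i\in B)$, and similarly $X_B$. With $Y=Y_M$ and $N=n|\mathcal E|$, we have

$$H(Y)=N,\qquad \sum_{i} H(Y_i)=tN. \tag{1}$$

**Common information.** A *fractional partition* $\lambda$ assigns weights $\lambda_B\ge0$ to the nonempty proper subsets $B\subset M$, with $\sum_{B\ni i}\lambda_B=1$ for every $i$. Put

$$I_\lambda(Y|L)=H(Y|L)-\sum_B\lambda_B\,H(Y_B|Y_{B^c},L),$$

and let $I_\lambda(X_M)$ be this quantity for $n=1$ and constant $L$. Let $\mathbf I(X_M)=\min_\lambda I_\lambda(X_M)$, and let $\Lambda^*$ be the set of minimizers. Define $\mathbf I(Y|L)=\max_{\lambda\in\Lambda^*}I_\lambda(Y|L)$.

**Protocols.** A *communication* is a finite sequence $F=(F_1,F_2,\dots)$ of public messages. Each message is a function of its sender's observation and the earlier messages. The rate of $F$ is $\frac1n\log|\operatorname{range}F|$, which is at least $H(F)/n$.

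A function $K$ of $Y$ is *common randomness* for $F$ if each terminal $i$ can compute it from $(Y_i,F)$ with error probability tending to $0$. It is a *secret key* if also $I(K;F)\to0$. The largest possible key rate is $\mathbf I(X_M)$ [5].

The theorem concerns four quantities.

- $R_{\rm SK}$ is the infimum of the asymptotic rates of communications that yield a secret key with $H(K)\ge n\mathbf I(X_M)-o(n)$.
- $R_{\rm CO}$ is the infimum of the asymptotic rates of communications for which $Y$ itself is common randomness (*omniscience*).
- $\mathrm{CI}_W$ is the infimum of $\limsup H(L)/n$ over functions $L$ of $Y$ with $\mathbf I(Y|L)=o(n)$.
- $\mathrm{CI}$ is the same infimum restricted to $L=(J,F)$, where $J$ is common randomness for $F$. Thus $\mathrm{CI}\ge \mathrm{CI}_W$.

The source is *Type 𝒮* if the partition $\mathcal S$ into singletons minimizes

$$\Delta(\mathcal P)=\frac{\sum_{A\in\mathcal P}H(X_A)-H(X_M)}{|\mathcal P|-1}$$

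over all partitions of $M$ into at least two parts. Set

$$C=\Delta(\mathcal S)=\frac{t-1}{m-1}|\mathcal E|,\qquad R=|\mathcal E|-C=\frac{m-t}{m-1}|\mathcal E|.$$

> **Theorem** (Mukherjee and Kashyap [1, Theorem 4]). For every Type 𝒮 source on a $t$-uniform hypergraph,
> $$\mathrm{CI}=\mathrm{CI}_W=H(X_M)=|\mathcal E|\qquad\text{and}\qquad R_{\rm SK}=R_{\rm CO}=\frac{m-t}{m-1}|\mathcal E|.$$

The assumption $t\ge2$ is implicit in [1] and is necessary. For $t=1$ the observations are independent, so $\mathrm{CI}_W=R_{\rm SK}=0$.

## 2. Previous proofs and what is new

**The original proof** [1] (journal version [3]) has two main parts. The first is the bound $R_{\rm SK}\ge \mathrm{CI}-\mathbf I(X_M)$ from [2], which extends work of Tyagi [4]. The second is the inequality $\sum_i I(Y_i;L)\le tH(L)$, proved in [1] by a term-allocation algorithm. The proof also uses the capacity theorems of Csiszár and Narayan [5] and of Chan and Zheng [7].

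**The simplest earlier route to $R_{\rm SK}$ that I know** is the edge-partition bound of Chan, Mukherjee, Kashyap and Zhou [8, Theorem 4.3], [9]. A compact proof is in [10, Lemma 5.1]. It splits a sum of Fano terms into two sums and bounds them with different tools:

- the inequality of Csiszár and Narayan for interactive communication [6, Lemma B.1];
- "lamination", a form of Edmonds' greedy algorithm for submodular functions.

That bound does not itself address $\mathrm{CI}$ or $\mathrm{CI}_W$. More general results on $R_{\rm SK}$ follow from single-letter converses with auxiliary random variables [11, 12].

One can shorten either proof by using Shearer's inequality in place of the allocation algorithm or of lamination. This still leaves one inequality for the source, another for the protocol, and a computation that joins them.

**What is new here** is to treat the edge variables as further messages, announced after the key. Messages, key and edges then differ only in how many terminals know them: $1$, $m$ and $t$. A single chain rule along this list gives the communication bound directly. No separate lemma on interaction, submodular optimization, single-letterization or reduction from $R_{\rm SK}$ to $\mathrm{CI}$ is needed. The same count gives the common-information bound.

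The contribution is the proof, and the inequalities it produces are known. Inequality (3) below is a case of the edge-partition bound, and (4) is a case of Shearer's inequality. Applied to edges alone, the count is essentially the familiar chain-rule proof of Shearer's inequality (see [13]). Applied to messages alone, its proof gives the singleton case of [6, Lemma B.1].

Steps 1 and 3 of Section 4 specialize standard arguments from [5, 7, 14]. Earlier proofs cite these facts. They are proved here so that the proof depends on none of the references.

## 3. The double count

All random variables take finitely many values. We write $U_{<j}=(U_1,\dots,U_{j-1})$.

> **Lemma.** Let $W,U_1,\dots,U_k$ be random variables. Suppose that, for each $j$, there are $s_j$ terminals $i$ with $H(U_j|Y_i,W,U_{<j})\le\delta_j$. Then
> $$\sum_i H(Y_i|W)\ \ge\ \sum_j s_j\big(H(U_j|W,U_{<j})-\delta_j\big).$$

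*Proof.* By the chain rule,

$$H(Y_i|W)\ge I(Y_i;U_1,\dots,U_k|W)=\sum_j I(Y_i;U_j|W,U_{<j}).$$

Sum over $i$. For each $j$, there are $s_j$ terms that are at least $H(U_j|W,U_{<j})-\delta_j$, and the other terms are nonnegative. ∎

Let $K$ be common randomness for $F$, with error probability $\varepsilon\to0$. Apply the lemma with $W$ constant to the following list, in the order shown.

| Items | Known to | $s_j$ | $\delta_j$ | Sum of the $H(U_j\mid U_{<j})$ |
|---|---|---|---|---|
| the messages $F_1,F_2,\dots$ | the sender | $1$ | $0$ | $H(F)$ |
| $K$ | all terminals | $m$ | $1+\varepsilon N$ | $H(K\mid F)$ |
| the strings $\xi_e$, $e\in\mathcal E$ | the members of $e$ | $t$ | $0$ | $H(Y\mid F,K)$ |

The entry $1+\varepsilon N=o(n)$ comes from Fano's inequality, since $K$ takes at most $2^N$ values. By (1), the lemma reads

$$tN\ \ge\ H(F)+mH(K|F)+tH(Y|F,K)-o(n). \tag{2}$$

Since $F$ and $K$ are functions of $Y$, we also have $N=H(F)+H(K|F)+H(Y|F,K)$. Substituting this on the left gives

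$$(t-1)\,H(F)\ \ge\ (m-t)\,H(K|F)-o(n). \tag{3}$$

For any random variable $L$, the lemma with $W=L$ and only the last row of the list gives

$$\sum_i H(Y_i|L)\ \ge\ t\,H(Y|L). \tag{4}$$

## 4. Proof of the theorem

### Step 1. Unpacking the Type 𝒮 condition

Let $r_i=H(X_i)-C$. By the definition of $C$, we have $\sum_i r_i=|\mathcal E|-C=R$.

For a nonempty proper subset $B\subset M$, let $e(B)=H(X_B|X_{B^c})$. This is the number of edges contained in $B$. The partition consisting of $B^c$ and the singletons of $B$ has

$$\Delta=\frac{1}{|B|}\Big(\sum_{i\in B}H(X_i)-e(B)\Big).$$

The Type 𝒮 condition says that this is at least $C$, so

$$e(B)\le\sum_{i\in B}r_i. \tag{5}$$

Hence every fractional partition $\lambda$ satisfies

$$I_\lambda(X_M)=|\mathcal E|-\sum_B\lambda_B\,e(B)\ \ge\ |\mathcal E|-\sum_i r_i=C.$$

Let $\lambda^\circ$ put weight $1/(m-1)$ on each set $M\setminus\{i\}$. Since $H(Y_{M\setminus\{i\}}|Y_i,L)=H(Y|L)-H(Y_i|L)$, we have

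$$I_{\lambda^\circ}(Y|L)=\frac{\sum_iH(Y_i|L)-H(Y|L)}{m-1}. \tag{6}$$

In particular $I_{\lambda^\circ}(X_M)=C$. Therefore $\mathbf I(X_M)=C$ and $\lambda^\circ\in\Lambda^*$.

### Step 2. The lower bounds

*Secret keys.* A secret key of maximal rate has $H(K|F)=H(K)-I(K;F)\ge nC-o(n)$. By (3),

$$H(F)\ge\frac{m-t}{t-1}\,nC-o(n)=nR-o(n).$$

Thus $R_{\rm SK}\ge R$.

*Omniscience.* Take $K=Y$ in (3), so that $H(K|F)=N-H(F)$. This gives $(m-1)H(F)\ge(m-t)N-o(n)$. Thus $R_{\rm CO}\ge R$.

*Common information.* For any function $L$ of $Y$, (4) and (6) give

$$\mathbf I(Y|L)\ \ge\ I_{\lambda^\circ}(Y|L)\ \ge\ \frac{t-1}{m-1}H(Y|L)=\frac{t-1}{m-1}\big(N-H(L)\big).$$

So $\mathbf I(Y|L)=o(n)$ forces $H(L)\ge N-o(n)$. Thus $\mathrm{CI}\ge\mathrm{CI}_W\ge|\mathcal E|$.

### Step 3. One protocol meets all the bounds

Identify $Y$ with a uniform vector in $\mathbb F_2^N$. By (5), each $r_i$ is nonnegative. For each terminal $i$, choose $\lceil nr_i\rceil+m$ linear forms in the bits it observes, independently and uniformly at random. The communication $F$ consists of the values of these forms. It has $nR+O(1)$ bits.

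For a nonzero $z\in\mathbb F_2^N$, let $B(z)\neq\emptyset$ be the set of terminals that observe a nonzero coordinate of $z$. Fix a nonempty proper subset $B\subset M$. Any $z$ with $B(z)=B$ is supported on edges contained in $B$, so there are at most $2^{ne(B)}$ such vectors. By (5), each lies in the kernel of $F$ with probability

$$\prod_{i\in B}2^{-\lceil nr_i\rceil-m}\ \le\ 2^{-ne(B)-m}.$$

There are fewer than $2^m$ sets $B$. By the union bound, we can therefore fix the forms so that every nonzero $z$ in the kernel has $B(z)=M$.

Two source values that give the same $(Y_i,F)$ differ by a kernel vector that vanishes on the coordinates of terminal $i$. They must therefore be equal, so every terminal recovers $Y$ exactly. This has three consequences.

- The protocol attains omniscience, so $R_{\rm CO}\le R$.
- The pair $L=(Y,F)$ has $\mathbf I(Y|L)=0$ and $H(L)=N$, so $\mathrm{CI}\le|\mathcal E|$.
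- Extend a basis for the span of the transmitted forms to a basis of all linear forms on $\mathbb F_2^N$. Let $K$ consist of the values of the added forms. Then $K$ is uniform, independent of $F$ and known to every terminal. It has at least $N-nR-O(1)=nC-O(1)$ bits, so $R_{\rm SK}\le R$.

Together with Step 2, this proves the theorem. ∎

## 5. Uniformity is not needed

Suppose only that the source is Type 𝒮 and that every edge has at least two members. Keep the definitions $C=\Delta(\mathcal S)$ and $R=|\mathcal E|-C$, so that $\sum_iH(Y_i)=N+(m-1)nC$. Taking $s_j=2$ in the last row of the table replaces (3) and (4) by

$$H(F)\ge N-(m-1)nC+(m-2)H(K|F)-o(n),\qquad \sum_iH(Y_i|L)\ge2H(Y|L).$$

The three substitutions of Step 2 again give $R_{\rm SK}\ge R$, $R_{\rm CO}\ge R$ and $\mathrm{CI}_W\ge|\mathcal E|$. Steps 1 and 3 are unchanged. Hence $\mathrm{CI}=\mathrm{CI}_W=|\mathcal E|$ and $R_{\rm SK}=R_{\rm CO}=|\mathcal E|-C$ for these sources too. The conclusion about $R_{\rm SK}$ also follows from the general results of [11, 12].
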